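\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal C}
\newcommand{\OS}{\mathcal A}
\newcommand{\FF}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\om}{\omega}
\newcommand{\der}{\partial}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Critical set and Liouville's theorem]
{Critical set of the master function\\ and Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arrangement of affine hyperplanes with an unbalanced weight,
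Varchenko proved that the contravariant map identifies the singular
vectors with the functions on the critical set of the master function,
and that the Grothendieck residue inverts this identification up to sign.
From this he obtained the characteristic variety of the Gauss-Manin
equations of parallelly transported hyperplanes.

We give a short self-contained proof. By Liouville's theorem, the special
vectors at the points of a generic fiber of the gradient map form a basis
of the whole flag space. The result follows when the fiber tends to the
critical set. No critical points are counted, no cohomology is computed,
and the weight is never deformed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

Let $n$ weighted hyperplanes $f_j=0$ in $\C^k$ move parallelly to
themselves. The associated hypergeometric integrals satisfy the
Gauss-Manin equations $\kappa\,\der I/\der z_j=K_jI$, $j=1,\dots,n$,
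with values in the space of singular vectors. The joint eigenvalues of
the operators $K_j$ form the characteristic variety of these equations.
Varchenko described that variety for generic families in \cite{V5} and
for all families in \cite{V6}.

The description comes from a theorem on a single arrangement,
\cite[Theorem 2.16]{V6}, whose proof is joint with Tarasov. Let $C$ be
the critical set of the master function $\Phi=\sum a_j\log f_j$. The
theorem says that, for an unbalanced weight $a$, the contravariant map
gives an isomorphism $[\cS]$ from the space of singular vectors to
$\OO(C)$, and that $\cE\circ[\cS]=(-1)^k$, where $\cE$ is defined by the
Grothendieck residue. For earlier cases see \cite{V3,V4}.

The proof in \cite{V6} compares dimensions for a generic weight and then
deforms the weight. It rests on five earlier results:
\begin{itemize}
\item the nondegeneracy of the contravariant form \cite{SV};
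\item the computation of the cohomology of the flag complex \cite{SV};
\item the count of critical points for generic weights \cite{V1,OT2,Si};
\item the conservation of that count for unbalanced weights \cite{V3};
\item the norm formula and orthogonality for special vectors \cite{V2}.
\end{itemize}
For generic weights, later work relates the residue form to the
contravariant form through the intersection pairing on twisted
cohomology, see \cite{BBM,MH,L}. That approach uses compactifications
with normal crossings and comparison theorems for cohomology.

In this paper we prove the theorem for all unbalanced weights without
assuming any of these results. Besides the standard definitions, we use
two textbook properties of the residue, stated in Section \ref{sec res},
and basic facts on holomorphic functions and algebraic maps.

The idea is to replace the equation $d\Phi=0$ by $d\Phi=c$, where $c$ is
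a constant covector. The special vectors at the solutions are orthogonal.
The orthogonal projection onto their span is a bounded entire function of
$c$. It is therefore constant, and this forces it to be the identity. As
$c\to0$, some solutions approach $C$ and the others escape. Euler's
identity shows that, in the limit, the escaping solutions contribute
nothing to a singular vector.

Several ingredients have predecessors. Our proof of orthogonality is the
determinant argument that Cachazo, He and Yuan gave for the scattering
equations \cite[Section 5]{CHY}, written for an arbitrary arrangement.
Lemma \ref{lem est} uses the stratification of a reciprocal linear space
by flats \cite{PS}, and its second part plays the role of
\cite[Section 4]{V3}. For central arrangements, the gradient map and its
degree are studied in \cite{SSV}, and the determinantal representation of
Kummer and Vinzant \cite{KV}, obtained with broken circuits, is an
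algebraic relative of Theorem \ref{thm basis}. The use of square
integrability to control traces of holomorphic forms is classical, see
\cite{G}. To our knowledge, the Liouville argument of Section
\ref{sec basis} and the limit argument of Section \ref{sec proof} are new
in this setting.

Section \ref{sec arr} contains the main result, Theorem \ref{thm main};
its proof occupies Sections \ref{sec orth}--\ref{sec proof}. The remaining
sections recover the other principal results of \cite{V6}. In Section
\ref{sec fam}, we identify $K_j$ with multiplication by $a_j/f_j$. In
Section \ref{sec lag}, we identify the critical set of the family with a
Lagrangian variety by a change of coordinates. In Section \ref{sec char},
we obtain the characteristic variety.

\section{Arrangements}
\label{sec arr}

\subsection{Weighted arrangement}
Let $J=\{1,\dots,n\}$, and let $\A=(H_j)_{j\in J}$ be the arrangement in
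$\C^k$ of the zero sets of nonconstant functions
$f_j=b^1_jt_1+\dots+b^k_jt_k+z_j$. We assume that the matrix $(b^i_j)$ has
rank $k$, and write $U$ for the complement of the hyperplanes. Fix a
\emph{weight} $a\in(\C^\times)^n$. To include the hyperplane at infinity,
put $\bar J=J\cup\{\infty\}$, $f_\infty=1$, $a_\infty=-\sum_{j\in J}a_j$.

Call $E\subset\bar J$ \emph{closed} if it contains every $j$ for which
$f_j$ lies in the span of $(f_i)_{i\in E}$. The nonempty closed sets
$E\ne\bar J$ label the \emph{edges} of the projective arrangement, that
is, the nonempty intersections of its hyperplanes. Those with
$\infty\notin E$ label the edges of $\A$. The weight of an edge is
$\sum_{j\in E}a_j$. The edge is \emph{dense} if $E$ cannot be split into
two nonempty parts with linearly independent spans. By repeated splitting,
every $E$ labeling an edge is partitioned into \emph{components}, which
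have independent spans and label dense edges.

The weight $a$ is \emph{unbalanced} if all dense edges of the projective
arrangement have nonzero weights.

\subsection{Forms and flags}
Put $\om_j=df_j/f_j$ and $\om=\sum_{j\in J}a_j\om_j$. For
$I=(j_1,\dots,j_p)$, put $\om_I=\om_{j_1}\wedge\dots\wedge\om_{j_p}$ and
$a_I=a_{j_1}\cdots a_{j_p}$. The span $\OS^p$ of these $p$-forms is the
degree $p$ part of the Orlik-Solomon algebra, see \cite{OT1}.

The \emph{flag space} $\FF^p$ is dual to $\OS^p$, see
\cite[Theorem 2.4]{SV}. It is spanned by the flags of edges
$\C^k=X_0\supset X_1\supset\dots\supset X_p$, where $X_m$ has codimension
$m$. The pairing of $\om_I$ with such a flag is the sign of the permutation
$\sigma$ with $X_m=H_{j_{\sigma(1)}}\cap\dots\cap H_{j_{\sigma(m)}}$ for
all $m$, and is zero if there is no such permutation. The differential
$d:\FF^p\to\FF^{p+1}$ sends a flag to the sum of its extensions by one
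edge. The \emph{contravariant map} $\cS:\FF^p\to\OS^p$ and the
\emph{contravariant form} $S$ are
\[
\cS(v)=\sum_{I}a_I\langle\om_I,v\rangle\,\om_I,
\qquad S(v,v')=\langle\cS(v),v'\rangle,
\]
where $I$ runs over the $p$-element subsets of $J$. The space
$\Sing\FF^k$ of \emph{singular vectors} is the annihilator of
$\om\wedge\OS^{k-1}$.

For $\eta\in\OS^k$, write $\eta=h_\eta\,dt_1\wedge\dots\wedge dt_k$. The
coefficient of $\om_I$ is
\[
h_I=d_I\prod_{j\in I}f_j^{-1},\qquad
d_I=\det(b^i_j)_{1\le i\le k,\ j\in I}.
\]
The \emph{special vector} $F(u)\in\FF^k$ at $u\in U$ is defined by
$\langle\eta,F(u)\rangle=h_\eta(u)$.

\subsection{Master function and residue}
\label{sec res}
The \emph{master function} is $\Phi=\sum_{j\in J}a_j\log f_j$. Put
\[
\theta_i=\frac{\der\Phi}{\der t_i}=\sum_{j\in J}\frac{a_jb^i_j}{f_j},
\qquad
\tau=\sum_{i=1}^kt_i\theta_i,
\qquad
\Hess=\det\Big(\frac{\der\theta_i}{\der t_l}\Big).
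\]
We call $\theta=(\theta_1,\dots,\theta_k):U\to\C^k$ the \emph{gradient
map}. The critical set is $C=\theta^{-1}(0)$, and its algebra of functions
is $\OO(C)=\OO(U)/(\theta_1,\dots,\theta_k)$.

Suppose that $C$ is finite. Let $\cR(g)$ be the sum, over the points of
$C$, of the Grothendieck residues of
$g\,dt_1\wedge\dots\wedge dt_k/(\theta_1\cdots\theta_k)$. Let $B\subset U$
be a union of small disjoint balls centered at the points of $C$. We use
the following two facts, see \cite[Section 5.1]{GH} or
\cite[Section 5]{AGV}.
\begin{enumerate}
\item[(R1)] The form $(g,g')\mapsto\cR(gg')$ is well defined and
nondegenerate on $\OO(C)$.
\item[(R2)] For $g\in\OO(U)$, the sum
$\sum_{u\in B,\,\theta(u)=c}\,g(u)/\Hess(u)$ tends to $\cR(g)$ as $c\to0$
through regular values of $\theta$.
\end{enumerate}

\subsection{Canonical isomorphism}
Let $[\cS]:\FF^k\to\OO(C)$ send $v$ to the class of $h_{\cS(v)}$, which is
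the function $u\mapsto S(v,F(u))$. If $C$ is finite, define
\[
\cE:\OO(C)\to\Sing\FF^k,\qquad
\langle\eta,\cE(g)\rangle=\cR(g\,h_\eta)\quad\text{for }\eta\in\OS^k.
\]
The vector $\cE(g)$ is singular because
$h_\eta\in(\theta_1,\dots,\theta_k)$ for $\eta\in\om\wedge\OS^{k-1}$.

\begin{thm}[{\cite[Theorems 2.12 and 2.16]{V6}}]
\label{thm main}
Let $a$ be unbalanced. Then $C$ is finite, the maps
$\cE:\OO(C)\to\Sing\FF^k$ and $[\cS]:\Sing\FF^k\to\OO(C)$ are
isomorphisms, and
\begin{align}
\cE([\cS]v)&=(-1)^kv &&\text{for } v\in\Sing\FF^k, \label{inverse}\\
S(\cE(g),\cE(g'))&=(-1)^k\cR(gg') &&\text{for } g,g'\in\OO(C).
\label{isometry}
\end{align}
\end{thm}

\begin{cor}[{\cite[Corollary 2.17]{V6}}]
\label{cor flag}
For unbalanced $a$, the map $[\cS]$ induces an isomorphism
$H^k(\FF,d)\to\OO(C)$.
\end{cor}

\subsection{Orthogonality}
\label{sec orth}

\begin{lem}
\label{lem orth}
For $u\in U$, we have $S(F(u),F(u))=(-1)^k\Hess(u)$. If $u\ne u'$ and
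$\theta(u)=\theta(u')$, then $S(F(u),F(u'))=0$.
\end{lem}

\begin{proof}
By the Cauchy-Binet formula, $S(F(u),F(u'))=\sum_Ia_Ih_I(u)h_I(u')$ is the
determinant of the $k\times k$ matrix
\[
M_{il}=\sum_{j\in J}\frac{a_j\,b^i_j\,b^l_j}{f_j(u)f_j(u')}.
\]
For $u=u'$, this matrix is $-(\der\theta_i/\der t_l)$. In general,
$M(u-u')=\theta(u')-\theta(u)$, so $M$ is degenerate for distinct points
of one fiber.
\end{proof}

\subsection{Gradient map near the boundary}
The next lemma is the only place where the weights of dense edges enter.

\begin{lem}
\label{lem est}
\leavevmode
\begin{enumerate}
\item[(i)] If the dense edges of $\A$ have nonzero weights, then there is
a constant $A$ such that $|1/f_j|\le A(1+|\theta|)$ on $U$ for all $j$.
\item[(ii)] If $a$ is unbalanced, then every sequence $u_\nu\in U$ with
$\theta(u_\nu)\to0$ and $\tau(u_\nu)\to0$ has a subsequence converging to
a point of $C$.
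\end{enumerate}
\end{lem}

\begin{proof}
Given a sequence $u_\nu\in U$, put
$r_\nu=\max_{j\in\bar J}|f_j(u_\nu)|^{-1}\ge1$. Pass to a subsequence for
which all the limits $y_j=\lim\,(r_\nu f_j(u_\nu))^{-1}$ exist. The set
$E=\{j\in\bar J\mid y_j\ne0\}$ is nonempty. It consists of the $j$ for
which $r_\nu f_j(u_\nu)$ is bounded, so it is closed. The identity
$\sum_{j\in\bar J}a_jf_j(t)/f_j(u)=\theta(u)\cdot t-\tau(u)$ gives
\[
\ell(t):=\sum_{j\in E}a_jy_jf_j(t)
=\lim_{\nu\to\infty}\frac{\theta(u_\nu)\cdot t-\tau(u_\nu)}{r_\nu}.
\]
If $\ell=0$ and $E\ne\bar J$, then any component $E'$ of $E$ labels a
dense edge of weight zero. Indeed, $\sum_{j\in E'}a_jy_jf_j=0$ by
independence of the spans. Evaluating at $u_\nu$, multiplying by $r_\nu$
and taking the limit, we get $\sum_{j\in E'}a_j=0$.

If (i) fails, choose $u_\nu$ with $(1+|\theta(u_\nu)|)/r_\nu\to0$. Then
$\infty\notin E$ and $\ell$ is constant. Since $E$ is closed, the span of
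$(f_j)_{j\in E}$ does not contain $f_\infty=1$. Hence $\ell=0$, and $\A$
has a dense edge of weight zero, a contradiction.

In (ii) we have $\ell=0$, and therefore $E=\bar J$. Thus
$f_j(u_\nu)\to y_\infty/y_j\ne0$ for all $j$. Since $(b^i_j)$ has rank
$k$, the points $u_\nu$ converge in $U$, and the limit is critical.
\end{proof}

\subsection{Basis of special vectors}
\label{sec basis}
Assume that the dense edges of $\A$ have nonzero weights. By Lemma
\ref{lem est}(i), each $1/f_j$ is bounded on each fiber of $\theta$. A
bounded regular function on a complex algebraic set takes finitely many
values. Hence all fibers of $\theta$, including $C$, are finite. It
follows that $\theta$ is dominant, and that over some nonempty Zariski
open set $\Omega\subset\C^k$ it is an unramified covering with a finite
number $N\ge1$ of sheets.

\begin{thm}
\label{thm basis}
For $c\in\Omega$, the vectors $F(u)$, $u\in\theta^{-1}(c)$, form a basis
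of $\FF^k$. In particular, $S$ is nondegenerate on $\FF^k$.
\end{thm}

\begin{proof}
By Lemma \ref{lem orth}, these vectors are orthogonal and have nonzero
squares, and
\begin{equation}
\label{proj}
P_c:\ v\ \mapsto\ (-1)^k\sum_{\theta(u)=c}\frac{S(v,F(u))}{\Hess(u)}\,F(u)
\end{equation}
is a projection onto their span. It suffices to show that $P_c$ does not
depend on $c$. For then it fixes $F(u)$ for all $u\in\theta^{-1}(\Omega)$,
and those vectors span $\FF^k$, because a form vanishing on a dense set is
zero.

The matrix entries of $P_c$ are linear combinations, with constant
coefficients, of the functions
\[
\varphi(c)=\sum_{\theta(u)=c}\frac{h_I(u)h_{I'}(u)}{\Hess(u)},
\qquad d_I\ne0,\quad d_{I'}\ne0,
\]
which are holomorphic on $\Omega$. Let
$U_\rho=\{u\in U\mid|\theta(u)|<\rho\}$, $\rho\ge1$. The real Jacobian of
$\theta$ is $|\Hess|^2$. So the Cauchy-Schwarz inequality and a change of
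variables give, for Lebesgue measure,
\[
\int_{|c|<\rho}|\varphi|^2\ \le\ N\int_{U_\rho}|h_Ih_{I'}|^2
\ \le\ \frac N2\int_{U_\rho}\big(|h_I|^4+|h_{I'}|^4\big).
\]
The map $(1/f_j)_{j\in I}:U\to\C^k$ is injective and has complex Jacobian
$\pm h_I^2/d_I$. Hence $\int_{U_\rho}|h_I|^4$ is $|d_I|^2$ times the
volume of the image of $U_\rho$. By Lemma \ref{lem est}(i), that image
lies in a polydisc of radius $2A\rho$. Thus
\[
\int_{|c|<\rho}|\varphi|^2\le A'\rho^{2k}
\]
with $A'$ independent of $\rho$. Being locally square integrable,
$\varphi$ extends to an entire function, by the $L^2$ form of Riemann's
extension theorem. The mean value inequality on the ball of radius $\rho$
about $c$ gives
$|\varphi(c)|^2\le k!\,\pi^{-k}A'(1+|c|/\rho)^{2k}$. Letting
$\rho\to\infty$, we see that $\varphi$ is bounded. By Liouville's theorem,
it is constant.
\end{proof}

\subsection{Proof of Theorem \ref{thm main}}
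\label{sec proof}
We have seen that $C$ is finite. Below, $c$ tends to $0$ within $\Omega$.
By (R2),
\begin{equation}
\label{E lim}
\cE(g)=\lim_{c\to0}\ \sum_{u\in B,\ \theta(u)=c}\frac{g(u)}{\Hess(u)}\,F(u).
\end{equation}
Together with Lemma \ref{lem orth} and (R2), this gives \eqref{isometry}.
Hence $\cE$ is injective by (R1). It remains to prove \eqref{inverse},
since that identity makes $\cE$ surjective, with inverse $(-1)^k[\cS]$.

Using Theorem \ref{thm basis}, define an operator $T_c$ on $\FF^k$ by
$T_cF(u)=\tau(u)F(u)$ for $u\in\theta^{-1}(c)$. Let $d_I\ne0$, let $s$ be
the point $\bigcap_{j\in I}H_j$, and let
$\xi=\sum_i(t_i-s_i)\,\der/\der t_i$ be the Euler field centered at $s$.
We have $\om_j(\xi)=1$ for $j\in I$, so the contraction
$\eta_I=\iota_\xi\om_I$ lies in $\OS^{k-1}$. Contracting
$\om\wedge\om_I=0$ with $\xi$, we get
$(\tau-s\cdot\theta)\,\om_I=\om\wedge\eta_I$. Therefore
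\[
\langle\om_I,T_cv\rangle
=\langle\om\wedge\eta_I,v\rangle+(s\cdot c)\,\langle\om_I,v\rangle
\]
for the basis vectors $v=F(u)$, and hence for all $v\in\FF^k$. The forms
$\om_I$ span $\OS^k$. So $T_c$ stays bounded as $c\to0$, and $T_cv\to0$
if $v$ is singular.

Now fix $v\in\Sing\FF^k$ and put
\[
v_c=\prod_{u\notin B,\ \theta(u)=c}\Big(1-\frac{T_c}{\tau(u)}\Big)\,v .
\]
There are at most $N$ factors. By Lemma \ref{lem est}(ii), the numbers
$\tau(u)$ in them stay away from zero as $c\to0$. Hence $v_c\to v$. On the
other hand, the product kills every basis vector $F(u)$ with $u\notin B$.
Thus $P'_cv_c=v_c$, where $P'_c$ is the part of the sum \eqref{proj} with
$u\in B$. By \eqref{E lim}, the operators $P'_c$ tend to
$(-1)^k\cE\circ[\cS]$. In the limit we obtain \eqref{inverse}.
\qed

\subsection{Proof of Corollary \ref{cor flag}}
With respect to the form in (R1), the map $\OS^k\to\OO(C)$,
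$\eta\mapsto[h_\eta]$, is the transpose of $\cE$. By Theorem
\ref{thm main}, it is onto and has kernel $\om\wedge\OS^{k-1}$. So it is
enough to check that $\cS$ is bijective in every degree and that
$\cS(dv)=\cS(v)\wedge\om$.

In degree $0$, the map $\cS$ is the identity. For $p\ge1$, the space
$\FF^p$ is the orthogonal sum, over the edges $X$ of codimension $p$, of
the spans of the flags ending at $X$. Each summand is the top flag space
of the arrangement in $\C^k/X$ formed by the hyperplanes containing $X$.
Its dense edges come from dense edges of $\A$, so $S$ is nondegenerate on
the summand by Theorem \ref{thm basis}.

If $v$ is a flag $X_0\supset\dots\supset X_p$, then
$\cS(v)=\om_{X_1}\wedge\dots\wedge\om_{X_p}$, where
$\om_X=\sum_{H_j\supset X}a_j\om_j$. If $f_j$ is constant on $X_p$, then
$\cS(v)\wedge\om_j=0$. Every other hyperplane contains exactly one edge
$X_{p+1}\subset X_p$ of codimension $p+1$. Hence
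$\cS(dv)=\cS(v)\wedge\om$.
\qed

\section{Parallel transport of hyperplanes}
\label{sec fam}

\subsection{Discriminant and operators $K_j$}
Write $f_j=g_j+z_j$ with $g_j=\sum_ib^i_jt_i$, and let $z$ vary. For $z=x$
we get an arrangement $\A(x)$ with critical set $C(x)$.

A \emph{circuit} is a minimal set $Z\subset J$ for which $(g_j)_{j\in Z}$
are linearly dependent. Fix a nontrivial relation
$\sum_{j\in Z}\lambda^Z_jg_j=0$, put $\lambda^Z_j=0$ for $j\notin Z$, and
let $f_Z=\sum_j\lambda^Z_jz_j$. The \emph{discriminant}
$\Delta\subset\C^n$ is the union of the hyperplanes $f_Z=0$. For
$x\notin\Delta$, the arrangement $\A(x)$ has normal crossings, and the
forms $\om_I$ with $d_I\ne0$, one for each such subset $I$, are a basis of
$\OS^k$. The dual basis $(e_I)$, skew-symmetric in the entries of $I$,
identifies all the spaces $\FF^k$ with one space $V$, and their singular
subspaces with one subspace $\Sing V$.

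For a circuit $Z=\{i_1,\dots,i_r\}$, define $L_Z:V\to V$ as follows. Put
$L_Ze_I=0$ if $|Z-I|\ge2$. Any other basis vector is, up to sign, of the
form $e_{I_m}$ with
$I_m=(i_1,\dots,\widehat{i_m},\dots,i_r,j_1,\dots,j_{k-r+1})$, where the
indices $j_1,\dots,j_{k-r+1}$ lie outside $Z$. Put
\[
L_Ze_{I_m}=\sum_{l=1}^r(-1)^{l+m}a_{i_l}e_{I_l},
\qquad
K_j(x)=\sum_Z\frac{\lambda^Z_j}{f_Z(x)}\,L_Z .
\]
The \emph{Gauss-Manin equations} of the family are the equations
$\kappa\,\der I/\der z_j=K_jI$, $j\in J$, for a $\Sing V$-valued function,
see \cite{V3,V6}.

\subsection{Multiplication operators}

\begin{lem}[\cite{V3}]
\label{lem K}
Let $x\notin\Delta$ and let $C(x)$ be finite. Then
$K_j(x)\,\cE(g)=\cE(g\,a_j/f_j)$ for all $g\in\OO(C(x))$ and $j\in J$.
\end{lem}

\begin{proof}
By the definition of $\cE$, we must show that the transposed operator
satisfies $K_j^*\om_I\equiv(a_j/f_j)\,\om_I$ modulo
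$(\theta_1,\dots,\theta_k)$.

By Cramer's rule, the numbers $(-1)^md_{I_m}$ are proportional to
$\lambda^Z_{i_m}$. So the forms $(-1)^m\om_{I_m}$ are proportional to the
functions $\lambda^Z_{i_m}f_{i_m}$, whose sum is $f_Z(x)$. Since
$L_Z^*\om_{I_l}=a_{i_l}\sum_m(-1)^{l+m}\om_{I_m}$, we obtain
\[
L_Z^*\om_I=\frac{f_Z(x)}{\lambda^Z_i}\,\frac{a_i}{f_i}\,\om_I
\qquad\text{if } Z-I=\{i\},
\]
while $L_Z^*\om_I=0$ for all other circuits. For each $i\notin I$ there is
exactly one circuit with $Z-I=\{i\}$, given by the expansion
$g_i=\sum_{j\in I}\gamma_{ij}g_j$. Hence
\[
K_j^*\om_I=\frac{a_j}{f_j}\,\om_I\quad(j\notin I),
\qquad
K_j^*\om_I=-\sum_{i\notin I}\gamma_{ij}\frac{a_i}{f_i}\,\om_I\quad(j\in I).
\]
Finally, for $j\in I$ the sum
$a_j/f_j+\sum_{i\notin I}\gamma_{ij}a_i/f_i$ is the coefficient of $dg_j$
when $\om$ is written in the coordinates $(g_l)_{l\in I}$. It is therefore
a linear combination of $\theta_1,\dots,\theta_k$.
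\end{proof}

\section{Critical set as a Lagrangian variety}
\label{sec lag}

Let $Y\subset\C^n$ be the image of the injective linear map
$b=(g_1,\dots,g_n):\C^k\to\C^n$, and $Y^\perp$ its annihilator. In
$\C^n\times(\C^\times)^n$, with coordinates $(q,p)$, let $L_{Y,a}$ be the
zero set of the Laurent polynomials
\begin{equation}
\label{Laurent}
F_\alpha=\sum_j\alpha_jp_j\quad(\alpha\in Y),
\qquad
G_\beta=\sum_j\beta_j\Big(q_j-\frac{a_j}{p_j}\Big)\quad(\beta\in Y^\perp).
\end{equation}
They are in involution: $\{G_\beta,F_\alpha\}=\sum_j\alpha_j\beta_j=0$,
and the other brackets vanish term by term. Let
$\widetilde U=\{(x,u)\mid f_j(x,u)\ne0,\ j\in J\}$, and let
$\widetilde C\subset\widetilde U$ be the critical set of the family, given
by $\theta_1=\dots=\theta_k=0$.

\begin{thm}[{\cite[Theorem 4.5]{V6}}]
\label{thm lag}
The map $\Psi:(x,u)\mapsto(x,\,a_1/f_1,\dots,a_n/f_n)$ is an isomorphism
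of $\widetilde C$ onto $L_{Y,a}$ as schemes over $\C^n$. If nonempty, both
are smooth of dimension $n$.
\end{thm}

\begin{proof}
Use the coordinates $(w,p)$ with $w_j=a_j/p_j-q_j$. The equations
$G_\beta=0$ become the linear equations of $Y\times(\C^\times)^n$. The map
$\Psi$ becomes $w=b(u)$, $p_j=a_j/f_j$. It is an isomorphism of
$\widetilde U$ onto $Y\times(\C^\times)^n$, with inverse $u=b^{-1}(w)$,
$x_j=a_j/p_j-w_j$. The vectors $(b^i_1,\dots,b^i_n)$ form a basis of $Y$,
and $\Psi$ pulls the corresponding functions $F_\alpha$ back to
$\theta_i$. Hence
$\widetilde C\cong L_{Y,a}=Y\times\big(Y^\perp\cap(\C^\times)^n\big)$.
\end{proof}

\section{Characteristic variety}
\label{sec char}

The \emph{characteristic variety} $\Spec_{\A,a}$ of the Gauss-Manin
equations is the set of pairs $(x,y)\in(\C^n-\Delta)\times\C^n$ such that
some nonzero $v\in\Sing V$ satisfies $K_j(x)v=y_jv$ for all $j\in J$.

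\begin{thm}[{\cite[Theorem 5.1]{V6}}]
\label{thm char}
Let $a$ be unbalanced for the arrangements $\A(x)$, $x\notin\Delta$. Then
$\Spec_{\A,a}$ is the part of $L_{Y,a}$ lying over $\C^n-\Delta$.
\end{thm}

\begin{proof}
By Theorem \ref{thm main} and Lemma \ref{lem K}, the isomorphism $\cE$
turns the operators $K_j(x)$ on $\Sing V$ into the operators of
multiplication by $a_j/f_j$ on $\OO(C(x))$. This algebra is the direct sum
of its local algebras. So the joint eigenvalues are the values of
$(a_j/f_j)_{j\in J}$ at the points of $C(x)$. By Theorem \ref{thm lag},
they form the fiber of $L_{Y,a}$ over $x$.
\end{proof}

\begin{rem}
In \cite{V6} this theorem is stated for generic $a$. Our hypothesis holds
whenever no nonempty subset of $a_1,\dots,a_n$ has sum zero. One may also
read ``generic'' as the equality $\dim\OO(C(x))=|\chi(U)|$ of
\cite[Lemma 3.6]{V6}, and the proof covers that reading too. For
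$x\notin\Delta$ the only dense edges of $\A(x)$ are the hyperplanes, so the
first paragraph of Section \ref{sec proof} shows that $\cE$ is injective
for every $a\in(\C^\times)^n$. Under the stated equality it is bijective,
since $\dim\Sing V=|\chi(U)|$ by \cite{SV}.
\end{rem}

\end{document}
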